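\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title{Ergodicity in the trihexagonal tiling:\\ a short proof for all non-lattice directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Hooper proved that the negative refraction flow in the trihexagonal tiling is ergodic in almost every direction. As a consequence, a typical ray is dense in the complement of a periodic family of triangles. We give a short elementary proof. It applies to every direction that is not parallel to a vector of the Eisenstein lattice, which answers a question of theirs. It also yields the periods of the rays in the lattice directions.
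\end{abstract}

\section{Introduction}

Let the plane be tiled by polygons, and let a ray of light travel in straight lines inside the tiles. When the ray reaches an edge, it passes into the next tile and follows the mirror image, in that edge, of the path by which it arrived. This is refraction with coefficient $-1$, and the resulting system is called a \emph{tiling billiard}.

We study the \emph{trihexagonal tiling}, in which every edge separates a regular hexagon from an equilateral triangle. We identify the plane with $\C$ and put
\[
\zeta=e^{i\pi/3},\qquad \rho=e^{-2\pi i/3},\qquad \Lambda=\Z+\Z\zeta .
\]
The hexagons are the sets $H_c$, $c\in2\Lambda$, where $H_c$ has center $c$ and vertices $c+\zeta^j$. Each triangle points either upward or downward. A \emph{lattice direction} is the direction of a non-zero vector of $\Lambda$.

\begin{theorem}\label{thm:dense}
Fix an initial direction that is not a lattice direction. For almost every initial point, the closure of the forward trajectory is the complement of a periodic family of open equilateral triangles. These surround the centers of all the upward tiles, or else the centers of all the downward tiles.
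\end{theorem}

There are only countably many lattice directions, so this contains \cite[Theorem 1.1]{DH}, which concerns almost every point and direction. As in that paper, it is deduced from an ergodicity statement.

Let $T$ be the unit speed flow of light rays on the unit tangent bundle of the plane. A trajectory is \emph{non-singular} if it never meets a vertex. A \emph{chord} is one passage of a ray through a hexagon. It is \emph{positive} if the center of the hexagon lies on its left, and \emph{negative} if the center lies on its right. We will see that the chords of a non-singular trajectory all have the same sign, and that their directions agree modulo $2\pi/3$. For an angle $\theta$ and a sign $s$, let $X_{\theta,s}$ be the set of unit tangent vectors to the non-singular trajectories whose chords have sign $s$ and directions in $\theta+\frac{2\pi}{3}\Z$. Let $T_{\theta,s}$ be the restriction of $T$ to this set. Only finitely many directions occur in $X_{\theta,s}$, and its \emph{Lebesgue measure} is the sum over these directions of planar area.

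\begin{theorem}[Ergodic directions]\label{thm:ergodic}
If $\theta$ is not a lattice direction, then $T_{\theta,+}$ and $T_{\theta,-}$ are ergodic with respect to Lebesgue measure.
\end{theorem}

Davis and Hooper prove this for $\theta$ in a full measure set $\mathcal E$ of non-lattice directions, defined by a condition on a billiard path in a hyperbolic triangle \cite[Theorem 1.2 and Remark 1.7]{DH}. They ask whether it holds in all non-lattice directions \cite[Question 1.9]{DH}. Theorem \ref{thm:ergodic} contains their theorem and answers this question.

\begin{example}
The direction of $\sqrt2+3i$ is given in \cite{DH} as one to which the results there do not apply. It is not a lattice direction, so both flows in this direction are ergodic.
\end{example}

The hypothesis of Theorem \ref{thm:ergodic} cannot be weakened. Call a trajectory \emph{drift-periodic} if a non-zero translation of the tiling preserves it. For $w\in\Lambda$, let $\|w\|$ be the least number of sixth roots of unity with sum $w$.

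\begin{theorem}[Lattice directions]\label{thm:lattice}
Let $\theta$ be the direction of a primitive vector $w\in\Lambda$, and let $N=\|w\|$.
\begin{enumerate}
\item If $3\nmid N$, then every trajectory in $X_{\theta,\pm}$ is periodic and crosses $6N$ tiles per period.
\item If $3\mid N$, then every trajectory in $X_{\theta,\pm}$ is drift-periodic. It crosses $2N$ tiles per period, during which it is translated by a vector of length $2$.
\end{enumerate}
There are no periodic or drift-periodic trajectories in non-lattice directions.
\end{theorem}

Apart from the numbers of tiles, which are asked for in \cite[Question 5.2]{DH}, this is proved in \cite[Theorem 1.6 and \S5.2]{DH}. We include it because it costs only a few more lines.

The proofs rest on one formula. Let $\T=\R/\Z$, and let $\varphi(y)=\rho^{\lfloor 3y\rfloor}$ be the function equal to $1$, $\rho$, $\rho^2$ on the three thirds of $\T$. Folding the tiling at two edges shows that a return map of the flow is
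\begin{equation}\label{eq:F}
F_\alpha:\T\times\Lambda\to\T\times\Lambda,\qquad F_\alpha(y,\lambda)=\big(y+\alpha,\ \lambda+\varphi(y)\big),
\end{equation}
with $\alpha$ irrational exactly when $\theta$ is not a lattice direction. If $3\nmid q$, the sum of $\varphi$ over $q$ equally spaced points is a sixth root of unity. Every irrational $\alpha$ has approximations $p/q$ with $3\nmid q$ that are good enough for the same to hold for at least a quarter of the orbit segments of length $q$. This forces invariant sets to be $\Lambda$-periodic, and hence trivial.

\subsection{Context}

\subsubsection{Tiling billiards}
Tiling billiards were introduced in the mathematical literature by Davis, DiPietro, Rustad and St Laurent \cite{DDRS}, following a proposal of Mascarenhas and Fluegel. The folding technique comes from there. Davis and Hooper \cite{DH} pass from the trihexagonal tiling to an infinite translation surface and compute its Veech group. They then sharpen the ergodicity criterion of Hubert and Weiss \cite{HW} and verify it by hyperbolic geometry. They note that ergodicity on that surface in almost every direction also follows from work of Ralston and Troubetzkoy \cite{RT}.

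We use none of this machinery, and we assume no result of these papers. The geometric observations in \S\ref{sect:basic} are nevertheless due to Davis and Hooper \cite[\S2.3 and Lemma 3.1]{DH}, and we reprove them in a form suited to computation. They also point out that the flow has a section on which it is a skew product over a rotation. Step functions on thirds of the circle appear in their proof that the drift rate vanishes \cite[Theorem 1.8(b)]{DH}. Our contribution is to obtain \eqref{eq:F} directly from the tiling and to use it for ergodicity.

\subsubsection{Skew products over rotations}
The model for \S\ref{sect:ergodicity} is the classical cylinder flow, in which the step function equals $1$ and $-1$ on the two halves of the circle. It is ergodic over every irrational rotation, by Conze and Keane \cite{CK} and Aaronson and Keane \cite[\S1]{AK}. The argument in \cite{AK} uses fractions with $q$ odd and $|\alpha-p/q|\le1/(2q^2)$, and ours is the version of it with $3$ in place of $2$. The passage from values of Birkhoff sums to periods of invariant functions is a standard essential value argument; see \cite{LPV} and \cite[\S2.2]{CP}. We prove the case we need. Conze and Gutkin \cite{CG} apply related $\Z^2$-valued cocycles to the wind-tree model, and general step functions with rational data are studied in \cite{CP,ABC}.

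\subsection{Outline of paper}
\begin{itemize}
\item In \S\ref{sect:basic} we compute the passage from one chord to the next, and deduce Theorem \ref{thm:dense} from Theorem \ref{thm:ergodic}.
\item In \S\ref{sect:skew} we derive \eqref{eq:F}.
\item In \S\ref{sect:periodic} we treat rational $\alpha$ and prove Theorem \ref{thm:lattice}.
\item In \S\ref{sect:ergodicity} we treat irrational $\alpha$ and prove Theorem \ref{thm:ergodic}.
\end{itemize}

\section{Definitions and basic observations}\label{sect:basic}

\subsection{Folding at a vertex}
We will use the identities $\zeta-1=\zeta^2=\rho^{-1}$ and $1+\rho+\rho^2=0$. Define the real linear function
\[
h_\theta(z)=\operatorname{Im}\big(\bar z\,e^{i\theta}\big).
\]
An oriented line with direction $\theta$ has an equation $h_\theta=r$, and the points on its left are those with $h_\theta<r$. The \emph{offset} of a chord of $H_c$ with direction $\theta$ is the constant value of $h_\theta(z-c)$ along it. So positive chords are those with positive offset.

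For a sixth root of unity $v$, let $S_v$ be the sector of $H_0$ with vertices $0,v,\zeta v$. Its mirror image in the edge $[v,\zeta v]$ is the triangular tile $\Delta_v$ with vertices $v+\zeta v,\ v,\ \zeta v$. See Figure \ref{fig:fold}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[gray!15] (0,0)--(60:1)--(120:1)--cycle;
\fill[gray!45] (60:1)--(0,1.732)--(120:1)--cycle;
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw[shift={(60:2)}] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw (120:1)--(0,1.732);
\draw[dashed] (60:1)--(0,0)--(120:1);
\draw[very thick,->] (0.356,-0.866)--(0.050,0.866)--(0.156,1.463)--(1.377,1.018);
\fill (0,0) circle (0.02) node[below left] {$0$};
\fill (60:2) circle (0.02) node[above] {$2v$};
\node at (0.72,0.75) {$v$};
\node[left] at (120:1) {$\zeta v$};
\node[left] at (0,1.732) {$v+\zeta v$};
\end{tikzpicture}
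\caption{A positive chord of $H_0$ and its successor, drawn for $v=\zeta$. The sector $S_v$ is light and the tile $\Delta_v$ is dark.}
\label{fig:fold}
\end{figure}

\begin{lemma}\label{lem:fold}
Suppose a chord of $H_0$ has direction $\theta$ and offset $r\ge0$, and ends at an interior point of $[v,\zeta v]$. If $r=0$, the ray goes on to hit a vertex. If $r>0$, the next chord lies in $H_{2v}$, has direction $\theta-\frac{2\pi}3$, and has offset $r-h_\theta(\zeta v)>0$.
\end{lemma}

\begin{proof}
Let $\ell$ be the oriented line containing the chord. Since $\ell$ leaves $H_0$ through $[v,\zeta v]$, it has $v$ on its right and $\zeta v$ on its left. Thus $h_\theta(\zeta v)<r<h_\theta(v)$. Let $\sigma_1$ be the reflection in this edge. The ray crosses $\Delta_v$ by running backward along $\sigma_1(\ell\cap S_v)$. If $r=0$, it arrives at the vertex $\sigma_1(0)$.

If $r>0$, then $\ell$ separates $v$ from $0$. So the ray leaves $\Delta_v$ through $\sigma_1([v,0])=[v,v+\zeta v]$, which is an edge of $H_{2v}$. Let $\sigma_2$ be the reflection in this second edge. The orientation has now been reversed twice, so the next chord follows the oriented line $\sigma_2\sigma_1(\ell)$. The two edges leave $v$ along the vectors $\zeta^2v$ and $\zeta v$, and therefore $\sigma_2\sigma_1(z)=v+\rho(z-v)$. The new direction is $\theta-\frac{2\pi}3$. Taking $z\in\ell$, the new offset is
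\[
h_{\theta-2\pi/3}\big(\rho(z-v)-v\big)=h_\theta\big(z-v-\rho^{-1}v\big)=r-h_\theta(\zeta v).\qedhere
\]
\end{proof}

By the lemma and its mirror image, the sign of a chord and its direction modulo $2\pi/3$ are constant along a non-singular trajectory. Thus every such trajectory lies in some $X_{\theta,s}$.

Multiplication by $\zeta$ and complex conjugation preserve the tiling and $\Lambda$. They carry $X_{\theta,s}$ to $X_{\theta+\pi/3,s}$ and to $X_{-\theta,-s}$, respectively. So we may normalize by assuming
\begin{equation}\label{eq:normal}
s=+\qquad\text{and}\qquad \tfrac\pi3<\theta\le\tfrac{2\pi}3 .
\end{equation}
The set $X_{\theta,+}$ is invariant under the group $G$ of symmetries $z\mapsto c+\rho^kz$, where $c\in2\Lambda$ and $k\in\Z/3\Z$. This group contains the rotations of order three about the center of each tile.

\subsection{From one chord to the next}
Assume \eqref{eq:normal}. Write $h=h_\theta$ and
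\[
a=h(1)=\sin\theta,\qquad b=h(\zeta)=\sin(\theta-\tfrac\pi3),\qquad \gamma=a/b .
\]
Then $0<b\le a$ and $h(\zeta^2)=b-a\le0$. The maximum of $h$ on $H_0$ is $a$. We give the label
\[
(x,k,c)\in(0,\gamma)\times\Z/3\Z\times2\Lambda
\]
to the positive chord of $H_c$ with direction $\theta-\frac{2\pi k}{3}$ and offset $bx$. It is the image of the chord $(x,0,0)$ under $z\mapsto c+\rho^kz$.

\begin{lemma}\label{lem:rule}
The chord following $(x,k,c)$ is
\begin{equation}\label{eq:rule}
\begin{cases}
(x-1,\ k+1,\ c+2\rho^k)&\text{if }x>1,\\
(x-1+\gamma,\ k+1,\ c+2\zeta\rho^k)&\text{if }x<1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By $G$-invariance we may take $k=0$ and $c=0$. The chord has offset $r=bx\in(0,a)$, so it crosses the radius $[0,1]$ heading upward. The values of $h$ at $1,\zeta,\zeta^2$ are $a,b,b-a$. Hence the chord ends on $[1,\zeta]$ if $r>b$, and on $[\zeta,\zeta^2]$ if $r<b$. Apply Lemma \ref{lem:fold} with $v=1$ and with $v=\zeta$, respectively.
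\end{proof}

The rule \eqref{eq:rule} is a bijection from the labels with $x\ne1$ to the labels with $x\ne\gamma-1$. It acts on $x$ as the rotation of $\R/\gamma\Z$ by $-1$. So every chord with $x\notin\Z+\gamma\Z$ lies on a non-singular trajectory, and only countably many labeled chords do not.

Call a chord \emph{marked} if $x<1$. A marked chord $(x,0,0)$ runs from the real axis to the top edge of $H_0$, so marked chords have length at least $\sqrt3/2$. By \eqref{eq:rule}, a run of unmarked chords has fewer than $\gamma$ terms. Therefore the time from the start of one marked chord to the start of the next is bounded between two positive constants. In particular, non-singular trajectories are defined for all time.

\subsection{The missing triangles}
Let $U_{\theta,s}\subset\C$ be the closure of the set of basepoints of vectors in $X_{\theta,s}$.

\begin{lemma}\label{lem:missing}
If $\frac\pi3<\theta<\frac\pi2$, then the complement of $U_{\theta,+}$ is a $2\Lambda$-periodic family of open equilateral triangles, one around the center of each upward tile. If $\frac\pi2<\theta<\frac{2\pi}3$, the same holds with downward tiles.
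\end{lemma}

\begin{proof}
The countably many singular chords do not affect the closure. The chords $(x,0,0)$ fill half of $H_0$, and the three rotations of this half cover $H_0$. By $G$-invariance, it remains to examine the upward tile $\Delta_\zeta$ and the downward tile $\Delta_1$. Put $\beta=b/a=\frac12-\frac{\sqrt3}{2}\cot\theta$.

The chords of $H_0$ ending on $[\zeta,\zeta^2]$ are the chords $(x,0,0)$ with $x<1$. They sweep out the part of $S_\zeta$ where $h>0$. This part is cut off by a segment from the vertex $0$ to the opposite side, and it has a fraction $t=\beta$ of the area of $S_\zeta$. Likewise, the chords ending on $[1,\zeta]$ sweep out the part of $S_1$ where $h>b$. This part is cut off by the segment $[\zeta,\beta]$, and it has a fraction $t=1-\beta$ of the area of $S_1$.

In either case, the rays entering $\Delta_v$ from $H_0$ sweep out the mirror image of this part. The rays entering through the other two edges sweep out its rotations about the center of $\Delta_v$. In suitably numbered barycentric coordinates $s_j$, $j\in\Z/3\Z$, the closures of the three pieces are given by $(1-t)s_{j+1}\le t s_j$. So $\Delta_v\smallsetminus U_{\theta,+}$ is defined by
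\[
(1-t)s_{j+1}>t s_j\qquad\text{for all }j .
\]
Adding these inequalities gives $1-t>t$, so the set is empty if $t>\frac12$. If $t<\frac12$, it contains the center. Moreover, the inequalities then imply $(1-t)^3s_j>t^3s_j$, and hence $s_j>0$. Thus three open half-planes, permuted by a rotation of order three, have a non-empty intersection lying inside the tile. This intersection is an open equilateral triangle. Finally, $\beta<\frac12$ exactly when $\theta<\frac\pi2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense} assuming Theorem \ref{thm:ergodic}]
Fix a non-lattice direction $\theta$ and a sign $s$. Let $B$ be an open disk with rational center and radius that meets $U_{\theta,s}$. A beam of rays passes through $B$, so the vectors of $X_{\theta,s}$ based in $B$ have positive measure. By ergodicity, almost every trajectory enters $B$.

Almost every trajectory also does so at arbitrarily large times. Indeed, on the invariant set of trajectories that have a last exit from $B$, the tangent vector at that exit is an invariant measurable function. If this set had positive measure, the function would be almost everywhere constant. A single trajectory would then have positive measure, which is impossible.

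There are countably many disks $B$, so almost every forward trajectory in $X_{\theta,s}$ has closure $U_{\theta,s}$. This set has the required form, by Lemma \ref{lem:missing} and the normalization \eqref{eq:normal}.

Now fix a non-lattice initial direction $\eta$. Except for initial points on countably many segments, the initial vector lies in $X_{\eta,\pm}$ if it is based in a hexagon, and in $X_{\pi-\eta,\pm}$ if it is based in a triangle. Since $\pi-\eta$ is also a non-lattice direction, the theorem follows.
\end{proof}

\section{From the tiling to a skew product}\label{sect:skew}

We keep the normalization \eqref{eq:normal}, and set $\alpha=\gamma/3$.

\begin{proposition}\label{prop:skew}
The marked chords have coordinates $(y,\lambda)\in\T\times\Lambda$ in which the passage from one marked chord to the next is the map $F_\alpha$ of \eqref{eq:F}. Adding $u$ to $\lambda$ translates the chord by $2u$. If $F_\alpha$ is ergodic for the product of Lebesgue measure and counting measure, then $T_{\theta,+}$ is ergodic.
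\end{proposition}

\begin{proof}
To any chord $(x,k,c)$, marked or not, assign
\[
y=\frac{x+k-1}{3}\in\T,\qquad \lambda=\frac c2-\sum_{j=0}^{k-1}\rho^j\in\Lambda .
\]
Neither depends on the choice of the representative $k\ge0$. The first line of \eqref{eq:rule} leaves both $y$ and $\lambda$ unchanged. The second line adds $\gamma/3$ to $y$, and adds $(\zeta-1)\rho^k=\rho^{k-1}$ to $\lambda$.

For a marked chord we have $0<x<1$, so $\lfloor3y\rfloor\equiv k-1\pmod 3$. Hence $(y,\lambda)$ is a bijection from the marked chords onto $(\T\smallsetminus\{0,\frac13,\frac23\})\times\Lambda$. From one marked chord to the next, the second line of \eqref{eq:rule} is applied exactly once, and it adds $\big(\alpha,\varphi(y)\big)$. This proves the first assertion, and the second is clear from the formula for $\lambda$.

Every vector of $X_{\theta,+}$ is reached from the start of a unique marked chord $(y,\lambda)$ by flowing for a time $t\ge0$ that is less than the time to the next one. Refraction acts on a parallel beam by a reflection, so it preserves the width $b\,dx=3b\,dy$ of the beam. In the coordinates $(y,\lambda,t)$, Lebesgue measure is therefore $3b\,dy\,dt$ times counting measure. Thus $T_{\theta,+}$ is a special flow over $F_\alpha$. An invariant set of the flow is the union of the trajectories over an invariant set of $F_\alpha$, and one of these sets is null exactly when the other is.
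\end{proof}

The vectors $\zeta$ and $\zeta^2$ form a basis of $\Lambda$. A non-zero vector $m\zeta+n\zeta^2$ is parallel to the direction $\theta$ if and only if
\begin{equation}\label{eq:parallel}
0=h(m\zeta+n\zeta^2)=(m+n)b-na,\qquad\text{that is,}\qquad \gamma=\frac{m+n}{n}.
\end{equation}
So \emph{$\alpha$ is rational if and only if $\theta$ is a lattice direction}.

\section{Periodic and drift-periodic directions}\label{sect:periodic}

The following count is used for both rational and irrational $\alpha$.

\begin{lemma}\label{lem:count}
Let $p/q$ be in lowest terms, and write $q=3d+\sigma$ with $\sigma\in\{-1,0,1\}$. Then for every $y\in\T$,
\[
\sum_{j=0}^{q-1}\varphi\Big(y+\frac{jp}{q}\Big)\in\{\sigma,\ \sigma\rho,\ \sigma\rho^2\}.
\]
\end{lemma}

\begin{proof}
The $q$ points are equally spaced, so each half-open third of $\T$ contains $\lfloor q/3\rfloor$ or $\lceil q/3\rceil$ of them. The three numbers are therefore $d$, $d$ and $d+\sigma$ in some order. Now use $1+\rho+\rho^2=0$.
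\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Assume \eqref{eq:normal}. Then $w=m\zeta+n\zeta^2$ with $m\ge0$ and $n\ge1$ coprime. Comparing imaginary parts shows that $N=m+n$. By \eqref{eq:parallel}, $\gamma=N/n$ in lowest terms and $\alpha=N/(3n)$.

If $3\nmid N$, then $\alpha$ has denominator $3n$. By Lemma \ref{lem:count}, $F_\alpha^{3n}$ is the identity, so all trajectories are periodic. If $3\mid N$, then $\alpha$ has denominator $n$, which is prime to $3$. By the same lemma, $F_\alpha^n(y,\lambda)=(y,\lambda+u)$ for a sixth root of unity $u$ depending on $y$. So one period translates the trajectory by $2u$.

In both cases, two chords differ by a translation of the tiling exactly when they have the same $(x,k)$. By \eqref{eq:rule}, this pair has least period $\operatorname{lcm}(N,3)$, and each chord accounts for two tiles. This gives the numbers $6N$ and $2N$.

In a non-lattice direction $\gamma$ is irrational. Then $x$ never repeats, and no trajectory is periodic or drift-periodic.
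\end{proof}

\section{Ergodicity in the non-lattice directions}\label{sect:ergodicity}

By \S\ref{sect:skew}, the next statement is all that remains to be proved.

\begin{theorem}\label{thm:F}
For every irrational $\alpha$, the map $F_\alpha$ is ergodic.
\end{theorem}

Fix an irrational $\alpha$. We write $|A|$ for the measure of $A\subset\T$, and put $\varphi_q(y)=\sum_{j=0}^{q-1}\varphi(y+j\alpha)$. Thus $F_\alpha^q(y,\lambda)=\big(y+q\alpha,\lambda+\varphi_q(y)\big)$.

\begin{lemma}\label{lem:farey}
There are fractions $p/q$ in lowest terms, with $q$ arbitrarily large, such that
\begin{equation}\label{eq:approx}
3\nmid q\qquad\text{and}\qquad\Big|\alpha-\frac pq\Big|\le\frac1{2q^2}.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{Farey interval} is an interval $(p/q,\,p'/q')$ with $q,q'\ge1$ and $p'q-pq'=1$. The number $\alpha$ lies in arbitrarily short Farey intervals, for example those between consecutive convergents. We can also arrange that $3\nmid qq'$. Indeed, if $3\mid q$, then $3\nmid q'$, and the fractions
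\[
\frac{p'+jp}{q'+jq},\qquad j=0,1,2,\dots,
\]
cut the interval into Farey intervals whose denominators are all congruent to $q'$ modulo $3$. One of these contains $\alpha$. The case $3\mid q'$ is symmetric.

For such an interval,
\[
\Big|\alpha-\frac pq\Big|+\Big|\alpha-\frac{p'}{q'}\Big|=\frac1{qq'}\le\frac1{2q^2}+\frac1{2q'^2},
\]
so one of its endpoints satisfies \eqref{eq:approx}. As the intervals shrink, these endpoints tend to the irrational number $\alpha$, so their denominators tend to infinity.
\end{proof}

\begin{lemma}\label{lem:twelfth}
Suppose that $p/q$ is in lowest terms and satisfies \eqref{eq:approx}, with $q\equiv\sigma\pmod3$ and $\sigma=\pm1$. Then $\varphi_q$ takes each of the values $\sigma,\sigma\rho,\sigma\rho^2$ on a set of measure at least $\frac1{12}$.
\end{lemma}

\begin{proof}
The points $y+j\alpha$ and $y+jp/q$ are joined by an arc of length at most $j/(2q^2)$. The values of $\varphi$ at these points agree unless the arc contains one of the three discontinuities of $\varphi$. So $\varphi_q(y)$ equals the sum in Lemma \ref{lem:count} outside a set of measure at most
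\[
\sum_{j=0}^{q-1}\frac{3j}{2q^2}<\frac34 .
\]
Hence $\varphi_q\in\{\sigma,\sigma\rho,\sigma\rho^2\}$ on a set of measure at least $\frac14$. Since $\varphi_q(y+\frac13)=\rho\,\varphi_q(y)$, the three values are taken on sets of equal measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
By Lemma \ref{lem:farey}, we can let $q\to\infty$ through denominators that satisfy \eqref{eq:approx} and have a fixed residue $\sigma=\pm1$ modulo $3$. Then $q\alpha\to0$ in $\T$. Fix $u\in\{\sigma,\sigma\rho,\sigma\rho^2\}$ and let $A_q=\{y:\varphi_q(y)=u\}$. By Lemma \ref{lem:twelfth}, $|A_q|\ge\frac1{12}$.

Let $f$ be the indicator function of a measurable $F_\alpha$-invariant set, and define
\[
D_\lambda=\{y\in\T: f(y,\lambda)\ne f(y,\lambda+u)\},\qquad D=\bigcup_{\lambda\in\Lambda}D_\lambda .
\]
For $y\in A_q$, invariance gives $f(y,\lambda)=f(y+q\alpha,\lambda+u)$. So for each $\lambda$,
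\[
|D_\lambda\cap A_q|\le\int_\T\big|f(y+q\alpha,\lambda+u)-f(y,\lambda+u)\big|\,dy\longrightarrow0,
\]
by continuity of translation in $L^1(\T)$. It follows that any finite union of the sets $D_\lambda$ has measure at most $\frac{11}{12}$, and therefore $|D|\le\frac{11}{12}$.

On the other hand, $y\in D_\lambda$ if and only if $y+\alpha\in D_{\lambda+\varphi(y)}$. So $D$ is invariant under rotation by $\alpha$. This rotation is ergodic, and hence $|D|=0$.

We have shown that $f(y,\lambda+u)=f(y,\lambda)$ for almost every $y$ and all $\lambda$. The three choices of $u$ generate $\Lambda$, so $f$ agrees almost everywhere with a function of $y$ alone. That function is invariant under rotation by $\alpha$, so it is almost everywhere constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Normalize as in \eqref{eq:normal}. Since $\theta$ is not a lattice direction, $\alpha$ is irrational by \eqref{eq:parallel}. Then $F_\alpha$ is ergodic by Theorem \ref{thm:F}, and $T_{\theta,+}$ is ergodic by Proposition \ref{prop:skew}.
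\end{proof}

\end{document}
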